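\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\lv}{\mathfrak l}
\newcommand{\Qb}{\overline Q}
\newcommand{\Vb}{\overline V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sect}[1]{\refstepcounter{section}\bigskip
  \begin{center}\large\bf \S\thesection\ \ #1\end{center}\nopagebreak}
\title{\bf Classification of quasifinite representations with arbitrary
central charges for type $A$ EALAs with coordinates in generic quantum tori}
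\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small
{\bf Abstract:} We classify the irreducible modules with finite dimensional
weight spaces for the extended affine Lie algebra of type $A_{N-1}$ with
coordinates in a generic quantum torus of any rank $\nu\ge2$. Nothing is
assumed about central charges or integrability. A nontrivial module of this
kind is the natural module, its dual, a twisted adjoint module or, only for
$\nu=2$, a loop module of a highest weight module of exp-polynomial type.
For $\nu=2$ we deduce the classification of all irreducible $\Z$-graded and
$\Z^2$-graded quasifinite modules of the core. For $N=2$ this removes the
hypothesis of nonzero central charge from a theorem of Lin and Su. The results
also hold for $N=1$, which includes the $q$-analog Virasoro-like algebra.

{\bf Keywords:} extended affine Lie algebras, quantum torus, quasifinite
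representations, uniformly bounded representations, highest weight
representations.}

\sect{Introduction}

Extended affine Lie algebras (EALAs) carry the structure theory of affine
Kac--Moody algebras over to higher nullity \cite{AABGP}. Most of them are built
from multiloop algebras. The exceptions are of type $A$, with coordinates in a
quantum torus in which some parameter is not a root of unity (see
\cite{BGK,Pal}). A basic problem is to classify the irreducible modules with
finite dimensional weight spaces. It was solved in nullity zero by Mathieu
\cite{Mat} and treated in nullity one by Dimitrov and Grantcharov \cite{DG}.
In nullity two, Pal \cite{Pal} classified the irreducible modules with finite
dimensional $\Z^2$-homogeneous components when the centerless core is an
untwisted multiloop algebra. For quantum tori, integrable modules were studied
in \cite{Rao,CLTW,RB}, among others. For the $q$-analog Virasoro-like algebra,
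see \cite{ZZ,RZ,LT} for constructions and for modules with nonzero central
charges, and \cite{WL} for the $\Z$-graded modules of the intermediate series.

The work closest to ours is that of Lin and Su \cite{LS} on the core of type
$A_1$ over a generic quantum torus of rank two. They classified the irreducible
$\Z$-graded quasifinite modules with nonzero central charges, and constructed
some $\Z^2$-graded ones. Their theorem leaves the uniformly bounded modules
undetermined. In this paper we determine these modules, and we solve the
classification problem for the finest grading, by the whole root lattice, for
all matrix sizes $N$ and all ranks $\nu\geq2$. The $\Z$-graded and
$\Z^2$-graded classifications follow. In rank two our only hypothesis is that
$q$ is not a root of unity. In higher rank we assume condition (G) below,
and we do not treat quantum tori for which it fails.

Several ingredients come from earlier work. The cone arguments of Section 2
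refine those of \cite[\S4]{LS}. The criterion of Section 3 is of the kind found
in \cite{KR,RZ,LS}, the loop construction is that of \cite{CP}, and Section 4
adapts Fernando's method \cite{Fer}. The passage from difference operators to
infinite matrices goes back to Kac and Radul \cite{KR}; see also \cite{CLTW}.
Bounded $\Z$-graded modules over algebras of \emph{differential} operators
were classified in \cite{Su,CCLS}, and \cite{CCLS} does this by a reduction to
finitary special linear algebras, as we do. That reduction needs a torus
generator $y$ whose powers act locally finitely, whereas in a $\Z^\nu$-graded
module they shift the degree. We overcome this by finding a suitable submodule
in a completion of the module, where the eigenvalues of one operator of degree
zero take the place of weight multiplicities.

The paper is arranged as follows. In Section 2 we define the algebra and the
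modules of the intermediate series, and prove that an irreducible module is
either bounded or controlled by a rational half-plane. In Section 3 we
introduce tame vectors and loop modules, and decide which highest weight
modules are quasifinite. The generalized highest weight modules are classified
in Section 4 and the bounded modules in Section 5. Section 6 contains
Theorem~\ref{main} (the Main Theorem) and its consequences for $\Z$- and
$\Z^2$-gradings.

\sect{Basics}

All vector spaces are over $\C$. Fix $N\ge1$ and $\nu\ge2$, and let
$\Lambda=\Z^\nu$ have basis $\delta_1,\dots,\delta_\nu$. After rescaling its
monomials, a quantum torus $A$ of rank $\nu$ has a basis $t^m$ $(m\in\Lambda)$
with $t^mt^n=\varphi(m,n)t^{m+n}$, where $\varphi$ is an alternating
bicharacter. Put $q(m,n)=\varphi(m,n)^2$, so that $t^mt^n=q(m,n)t^nt^m$. We write
$m\nparallel n$ if $m,n$ are linearly independent. Throughout, $A$ is
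\emph{generic}:
\[
q(m,n)\ne1\quad\text{whenever }m\nparallel n. \tag{G}
\]
Such a $q(m,n)$ is then not a root of unity. Condition (G) holds if the
parameters $q(\delta_i,\delta_j)$, $i<j$, are multiplicatively independent.

Let $M_N=M_N(\C)$ and $R=M_N\otimes A$. Put $\tau(Xt^m)=\delta_{m,0}\tr X$ and
$R'=\ker\tau$. Adjoin central elements $c_1,\dots,c_\nu$, write
$c(m)=\sum m_ic_i$, and set
\[
[Xt^m,Yt^n]=\big(\varphi(m,n)XY-\varphi(n,m)YX\big)t^{m+n}
+\delta_{m+n,0}\tr(XY)\,c(m).
\]
Our Lie algebra is $\g=R'\oplus\langle c_1,\dots,c_\nu\rangle$. For $N\ge2$ it is
the core of the EALA $\widetilde\g=\g\oplus\langle d_1,\dots,d_\nu\rangle$ of
type $A_{N-1}$, where the $d_i$ are the degree derivations \cite{BGK}. Since
$R=R'\oplus\C1$, we may let $1$ act on a $\g$-module as a scalar, whose value
is immaterial. Let $\h$ be the traceless diagonal matrices, and put
$\g(m)=M_Nt^m$ for $m\ne0$. For the scalar matrix $t^b$ we have
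\begin{equation}\label{br}
[t^b,Xt^n]\in\C^*Xt^{b+n}\qquad(b\nparallel n).
\end{equation}
It follows that, for any $b\neq0$, the spaces $\g(m)$ with $m\nparallel b$
generate $\g$.

Let $Q_0$ be the root lattice of $\mathfrak{sl}_N$. Then $\g$ is graded by
$Q=Q_0\oplus\Lambda$, with $\deg E_{ij}t^m=\varepsilon_i-\varepsilon_j+m$, and
hence by every quotient $\Gamma$ of $Q$. An important quotient is
\[
\Qb=Q/\Z\delta_\nu=Q_0\oplus\Lambda',\qquad
\Lambda'=\Z\delta_1\oplus\dots\oplus\Z\delta_{\nu-1}.
\]
A $\Gamma$-graded module $V$ is \emph{quasifinite} if its homogeneous
components are finite dimensional, and \emph{irreducible} if it has no nonzero
proper graded submodule. Isomorphisms may shift the grading. We write $V^*$ for
the restricted dual, and $V_{\alpha,m}$ for the component whose degree is the
image of $\alpha+m$ $(\alpha\in Q_0,\ m\in\Lambda)$. A nontrivial irreducible
module has no nonzero invariant vector. If $V$ is irreducible and quasifinite,
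the $c_i$ act as scalars, and $\h$ acts semisimply because it has an
eigenvector. Thus \emph{an irreducible weight $\widetilde\g$-module with finite
dimensional weight spaces is the same thing as an irreducible quasifinite
$Q$-graded $\g$-module, together with the eigenvalues of the $d_i$ on one
component.}

We now define the modules of the intermediate series, on which all $c_i$ act as
zero. Put
\[
y=t^{\delta_\nu},\qquad D=\C[y^{\pm1}],\qquad q_\gamma=q(\delta_\nu,\gamma)\quad
(\gamma\in\Lambda').
\]
Then $f(y)t^\gamma=t^\gamma f(q_\gamma y)$, and $\gamma\mapsto q_\gamma$ is
injective. The \emph{natural module} $F=\C^N\otimes A$ is $Q$-graded. For
$a\in\C^*$ its quotient $F_a=F/F(y-a)$ is $\Qb$-graded, with basis
$e_i\otimes t^\gamma$ $(\gamma\in\Lambda')$ on which $y$ acts by $aq_\gamma$.
Both are irreducible over $R$, hence over $\g$.

A character $\sigma:\Lambda\to\C^*$ acts on $R$ by $Xt^m\mapsto\sigma(m)Xt^m$.
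The \emph{twisted adjoint module} $R_\sigma$ is $R$ with the action
$x\cdot r=xr-r\sigma(x)$. If $\sigma=q(\cdot,n_0)$ for some $n_0$, then
$r\mapsto rt^{n_0}$ identifies the adjoint module $R'\oplus\C1$ with $R_\sigma$,
and we put $B_\sigma=R'$. Otherwise we put $B_\sigma=R_\sigma$.

\begin{lemma}\label{adj}
The $Q$-graded module $B_\sigma$ is irreducible.
\end{lemma}

\begin{proof}
We may assume that $\sigma=1$ or that $\sigma$ is not of the form
$q(\cdot,n_0)$. Call $n$ regular if $\sigma_n=\sigma/q(\cdot,n)$ is nontrivial.
The only exception is $n=0$ when $\sigma=1$. We have
\[
Xt^m\cdot Zt^n=\varphi(n,m)\big(q(m,n)XZ-\sigma(m)ZX\big)t^{m+n}.
\]
Let $\bigoplus Y_nt^n$ be a graded submodule of $B_\sigma$. The condition
$\sigma_n(n'-n)\ne1$ is symmetric in $n,n'$, and it implies $Y_n=Y_{n'}$, by
applying $t^{\pm(n'-n)}$. If $n\ne n'$ are regular, then $\sigma_n/\sigma_{n'}$
has infinite order. So one of the two proper subgroups $\ker\sigma_n$,
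$\ker\sigma_{n'}$ has infinite index, and $n+\ker\sigma_n$ and
$n'+\ker\sigma_{n'}$ do not cover $\Lambda$. Hence $Y_n$ is the same space $Y$
for all regular $n$. Fixing $m\neq0$ and varying $n$ in the displayed formula,
we see that $Y$ is a two-sided ideal of $M_N$. If $Y=M_N$, the submodule is
$B_\sigma$, because the $\g(m)$ generate $\g$. If $Y=0$, only $Y_0$ with
$\sigma=1$ can be nonzero. It then consists of traceless scalar matrices, so it
is zero too.
\end{proof}

Let $V$ be a nontrivial irreducible quasifinite $\Gamma$-graded module. Let
$\Sigma=\Sigma(V)$ be the set of nonzero $\theta\in\R^\nu$ for which there are a
vector $v\ne0$ and an open cone containing $\theta$ such that $\g(m)v=0$ for all
but finitely many lattice points $m$ of the cone. For fixed $\theta$ these
vectors span a graded submodule, since the cone may be shrunk. So every vector
has this property. The set $\Sigma$ is an open cone. By \eqref{br}, for any basis
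$b_1,\dots,b_\nu$ of $\Lambda$,
\begin{equation}\label{basis}
\g(b_1)v=\dots=\g(b_\nu)v=0,\ v\ne0\quad\Longrightarrow\quad
\textstyle\sum r_ib_i\in\Sigma\ \text{ for all } r_i>0 .
\end{equation}
Thus $\Sigma\neq\emptyset$ means that $V$ is a generalized highest weight module
in the sense of \cite{LS}.

\begin{proposition}\label{dich}
One of the following holds.
\begin{itemize}
\item[\rm(I)] $\Sigma=\emptyset$, and for each $\alpha$ the dimension of
$V_{\alpha,m}$ is bounded independently of $m$.
\item[\rm(II)] $\nu=2$ and $\Sigma=\{\lambda>0\}$ for a nonzero linear map
$\lambda:\Lambda\to\Z$. The operator $t^b$ is injective whenever
$\lambda(b)<0$, and for each $\alpha$ the function $\lambda$ is bounded above on
$\{m\mid V_{\alpha,m}\ne0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $\Sigma=\emptyset$. By \eqref{basis}, the elements $E_{kl}t^{b_i}$
embed $V_{\alpha,m}$ in
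$\bigoplus_{i,k,l}V_{\alpha+\varepsilon_k-\varepsilon_l,\,m+b_i}$ for any basis
$(b_i)$. Given $j$, take the basis consisting of the $\delta_i-m_j\delta_j$
$(i\ne j)$ and one vector $\delta_{i_0}+(1-m_j)\delta_j$ with $i_0\ne j$. This
makes the $j$-th coordinate $0$ or $1$, and raises the others by at most $1$.
Doing this for $j=1,\dots,\nu$ proves (I). From now on let $\Sigma\ne\emptyset$.

\emph{Step 1: convexity.} By \eqref{br}, if $t^bv=0=\g(n)v$ and $n\nparallel b$,
then $\g(n+jb)v=0$ for all $j\ge0$. This has two consequences.

First, $t^b$ is injective for $b\in-\Sigma$. Indeed, if $t^bv=0$ and
$m\nparallel b$, then $\g(m-jb)v=0$ for large $j$, so $\g(m)v=0$. Thus $v$ is
invariant and hence zero.

Second, if $t^b$ is not injective, $\theta\in\Sigma$ and $\theta\nparallel b$, then
$\theta+rb\in\Sigma$ for all $r\ge0$. Indeed, a large lattice point with
direction near $\theta+rb$ has the form $n+jb$, where $j\geq0$ and $n$ is large
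with direction near $\theta$. In particular $t^b$ is injective for all $b$
outside the closure $\overline\Sigma$.

For $b\in\Sigma\cap\Lambda$, the operator $t^{kb}$ is not injective when $k$ is
large. As rational directions are dense, the first consequence gives
$\Sigma\cap-\Sigma=\emptyset$, and the second shows that $\Sigma$ is convex.

\emph{Step 2: if $b\in\Sigma\cap\Lambda$ and $\mu\in\Gamma$, then
$V_{\mu+kb}=0$ for large $k$.} Fix $n\nparallel b$. For $v\ne0$ let $j(v)$ be the
largest $j$ with $t^{n+jb}v\ne0$. It exists, and $j(v)\ge j_0$ for any $j_0$ with
$n+j_0b\in-\Sigma$. For $j>j(v)$ and $k\geq 1$, the vector $t^{n+jb}t^{-kb}v$ is a
nonzero multiple of $t^{n+(j-k)b}v$. Hence $j(t^{-kb}v)=j(v)+k\ge j_0+k$. Since
$j(\cdot)$ is bounded above on the finite dimensional space $V_\mu$, the claim
follows.

\emph{Step 3: $\Sigma$ is a half-space.} Otherwise two independent linear forms
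$\lambda,\lambda'$ are positive on $\Sigma$. Take $\theta\in\Sigma\cap\Lambda$ and
$u\in\Lambda$ with $\lambda(u)<0<\lambda'(u)$. For large $k$ both $\theta\pm ku$ lie
outside $\overline\Sigma$. Then $t^{\theta+ku}t^{\theta-ku}$ is injective of degree
$2\theta$, contrary to Step 2. So $\Sigma=\{\lambda>0\}$ for a real linear form
$\lambda$, and $t^b$ is injective if $\lambda(b)<0$. By Step 2, $V_{\alpha,m'}=0$
for some $m'$, and then $V_{\alpha,m}=0$ whenever $\lambda(m)>\lambda(m')$.

\emph{Step 4: $\nu=2$ and $\lambda(\Lambda)$ is discrete.} Suppose not. After
scaling, either $\lambda(\Lambda)$ is dense in $\R$, or $\lambda(\Lambda)=\Z$ and
$\ker\lambda$ has rank at least $2$. In both cases there are $b\nparallel b'$ in
$\Lambda$ with $|\lambda(b)|$ and $|\lambda(b')|$ as small as we like. Choose
$0\neq v\in V_{\alpha,m}$ with $\lambda(m)$ within $\frac12$ of its supremum, so
that $t^nv=0$ for $\lambda(n)\ge\frac12$. Choose $a,n_0\in\Lambda$ with
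$|\lambda(a)+2|<\frac1{10}$ and $|\lambda(n_0)-3|<\frac1{10}$. Given $K\geq1$, take
$b\nparallel b'$ with $|\lambda(b)|,|\lambda(b')|<1/(20K+10)$. For
$1\le j\le K$, $0\le i\le2K+1$ and $n=n_0+ib'$, the elements $t^n$ and
$t^{n+a\pm jb}$ kill $v$. Therefore
\[
t^nt^{a+jb}t^{a-jb}v=\big[[t^n,t^{a+jb}],t^{a-jb}\big]v=\kappa_j(i)\,t^{n+2a}v,
\]
and $t^{n+2a}v\ne0$ because $\lambda(n+2a)<0$. The function $\kappa_j(i)$ is a
combination, with nonzero coefficients, of the $i$-th powers of
$q(b',b)^{\pm j}$ and $q(b',a)^{\pm1}$. Omit the $j$, if there is one, for which
$q(b',b)^j=q(b',a)^{\pm1}$. The remaining $\kappa_j$ are linearly independent, by
the Vandermonde determinant. Hence $\dim V_{\alpha,m+2a}\ge K-1$ for every $K$,
a contradiction.
\end{proof}

In case (II) the support condition gives $\Sigma(V^*)=-\Sigma(V)$. By symmetry
this also holds in case (I).

For $\nu=2$, the group $SL_2(\Z)$ acts on $\g$ through its action on exponents
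and on the $c(m)$. So in case (II) we can arrange that $\Sigma=\{m_1>0\}$, and we
then call $V$ \emph{normalized}. If $\Gamma=\Qb$, the supports are stable under
$\pm\delta_2$, so only $\pm1\in SL_2(\Z)$ is needed.

For $\nu=2$ there are further automorphisms. Put $t=t^{\delta_1}$, let $u$ be a
permutation matrix times $\operatorname{diag}(t^{n_1},\dots,t^{n_N})$, and let
\begin{equation}\label{mono}
x\longmapsto uxu^{-1}+\tau\big(\operatorname{diag}(n_1,\dots,n_N)x\big)c_1,\qquad
c_i\longmapsto c_i .
\end{equation}
This automorphism permutes the $Q$-homogeneous components of $\g$, and pulling
back a module by it does not change $\Sigma$. A \emph{twist} of a module is its
pullback by a product of automorphisms of these two kinds.

\sect{Tame vectors and highest weight modules}

Let $h_k$ be the scalar matrix $y^k$, and let $H$ be the span of the $h_k$,
$k\neq0$. We have $[h_k,h_{-k}]=kNc_\nu$. Modulo $c_\nu$, for $\gamma\in\Lambda'$ and
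$f,g\in D$,
\begin{align}
[h_k,Xt^\gamma f]&=(q_\gamma^k-1)Xt^\gamma y^kf,\label{hk}\\
[Xt^\gamma f,Yt^{-\gamma}g]&=XY\,G(q_\gamma^{-1}y)-YX\,G(y)+\tr(XY)G_0\,c(\gamma),
\label{opp}
\end{align}
where $G(y)=f(y)g(q_\gamma y)$ and $G_0$ is its constant term.

Consider a module on which $c_\nu=0$. A subspace $S$ is \emph{uniformly tame} if
for each nonzero $\gamma\in\Lambda'$ there is a nonzero ideal $I$ of $D$ with
$M_Nt^\gamma I\cdot S=0$. A vector is \emph{tame} if its span is uniformly tame,
and a module is \emph{tame} if all its vectors are.

\begin{lemma}\label{tame}
$(1)$ If $S$ is uniformly tame, so is $M_Nt^\gamma D\cdot S$ for every
$\gamma\in\Lambda'$. Also $E_{ij}I\cdot S=0$ for $i\ne j$ and some ideal $I\ne0$. In
particular the tame vectors form a submodule.

$(2)$ An irreducible quasifinite $\Qb$-graded module has $c_\nu=0$ and is tame.
\end{lemma}

\begin{proof}
(1) Let $x=Xt^{\gamma'}f$ with $\gamma'\ne0$, and let $x'=Yt^\gamma g$. It suffices to
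show that $[x,x']S=0$ for all $f$ in a nonzero ideal independent of $X,Y,g$. If
$\gamma+\gamma'\ne0$, this holds because each term of the bracket is divisible by
$f(y)$ or $f(q_\gamma y)$. If $\gamma+\gamma'=0$ and $f=f_1f_2$, then \eqref{opp} gives
$[x,x']=[Xt^{\gamma'}f_1,\,Yt^\gamma g(y)f_2(q_\gamma y)]$. Both entries kill $S$ when
$f_1,f_2$ lie in suitable nonzero ideals. The second assertion follows from
$[E_{ii}t^\gamma f,E_{ij}t^{-\gamma}g]=E_{ij}G(q_\gamma^{-1}y)$.

(2) The trace of $[h_1,h_{-1}]$ on a component shows that $c_\nu=0$. The $f$ for
which $E_{ij}t^\gamma f$ kills a given component form a subspace of finite
codimension. For $\gamma\neq0$ it is an ideal, by \eqref{hk}.
\end{proof}

If $W$ is $\Qb$-graded, its \emph{loop module} is the $Q$-graded module
$\widehat W=W\otimes\C[s^{\pm1}]$, on which $x=Xt^\gamma y^k$ acts as
$x\otimes s^k$. For example, $\widehat{F_a}\cong F$.

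\begin{lemma}\label{loop}
If $W$ is nontrivial, irreducible and quasifinite, then $\widehat W$ is a finite
direct sum of shifts of one irreducible module, which we denote by $W^\sharp$.
\end{lemma}

\begin{proof}
Fix $W_\beta\ne0$. Let $\mathcal E_k\subset\operatorname{End}W_\beta$ be the image of
the part of degree $k\delta_\nu$ of $\g U(\g)$. By Burnside's theorem the
$\mathcal E_k$ span $\operatorname{End}W_\beta$. Now $\g$ is generated by elements
$Xt^\gamma f$ with $\gamma\ne0$. By tameness, without changing the action on
$W_\beta$, we can replace $f$ by a Laurent polynomial involving only very high,
or only very low, powers of $y$. Hence
$\sum_{k>0}\mathcal E_k=\sum_{k<0}\mathcal E_k=\operatorname{End}W_\beta$.

A matrix algebra has a multilinear polynomial whose values are scalar and not
all zero \cite{Raz}. Evaluating it on homogeneous elements, we find the identity
in some $\mathcal E_k$ with $k>0$ and in some $\mathcal E_k$ with $k<0$. So the
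identity lies in $\mathcal E_l\cap\mathcal E_{-l}$ for some $l>0$.

If $Y\ne0$ is a graded submodule of $\widehat W$, then $\sum_js^jY=\widehat W$
because $W$ is irreducible. So $Y^\beta=Y\cap W_\beta[s^{\pm1}]$ is a nonzero graded
$\C[s^{\pm l}]$-submodule. Choose $Y$ with $Y^\beta$ minimal and with $Y$ generated
by $Y^\beta$. Then $Y$ is irreducible, $s^lY=Y$, and
$\widehat W=\sum_{0\le j<l}s^jY$.
\end{proof}

Next let $V$ be $Q$-graded. Its \emph{rows} are the spaces
$V[\beta]=\bigoplus_kV_{\beta+k\delta_\nu}$, $\beta\in\Qb$. Its \emph{completion} is the
$\Qb$-graded module
\[
\Vb=\bigoplus_{\beta}\Vb_\beta,\qquad
\Vb_\beta=\prod_kV_{\beta+k\delta_\nu}=V^*[-\beta]^* .
\]
We write $\eta_k$ for the components of $\eta\in\Vb_\beta$.

\begin{lemma}\label{compl}
Let $V$ be a nontrivial irreducible quasifinite $Q$-graded module, either in
case {\rm(I)} or normalized in case {\rm(II)}.
\begin{itemize}
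\item[$(1)$] The dimensions in each row $V[\beta]$ have a bound $d_\beta$, and
$c_\nu=0$. The module $\Vb$ has no nonzero invariant vector.
\item[$(2)$] On $\Vb_\beta$ the operator $h_1h_{-1}$ satisfies a nonzero polynomial
of degree at most $2d_\beta$, and $\dim\ker(h_1-a)\le d_\beta$ for $a\ne0$.
\item[$(3)$] $\Vb$ contains a nonzero homogeneous tame $H$-eigenvector.
\end{itemize}
\end{lemma}

\begin{proof}
(1) In case (II), $t^{(-1,-k)}$ embeds $V_{\alpha,(n,k)}$ in $V_{\alpha,(n-1,0)}$, so
the rows are bounded in both cases. If $c_\nu\ne0$, then $h_{\pm1},h_{\pm2}$ make a
row a module over the second Weyl algebra. Its cyclic submodules have at most
linear growth, whereas Bernstein's inequality requires at least quadratic
growth. Finally, the components of an invariant vector are invariant.

(2) Put $Z=h_1h_{-1}$. The operator $h_1$ commutes with $Z$. It maps the part of
$V_{\beta+k\delta_\nu}$ on which $Z$ is invertible isomorphically onto the same part
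of the next component. So $Z^{d_\beta}p(Z)=0$ on the row, where $p$ is the
characteristic polynomial of $Z$ on one component. If $h_1\eta=a\eta$, then
$\eta_k$ determines $\eta_j$ for all $j\ge k$. Letting $k\to-\infty$ gives the second
bound.

(3) We first show that $h_1$ is not locally nilpotent on $V^*$. Suppose that it
is, and take $0\neq v\in V^*$ with $h_1v=0$. By \eqref{hk},
$h_1^jXt^\gamma v=(q_\gamma-1)^jXt^\gamma y^jv$. So $\g(\delta_i+j\delta_\nu)v=0$ for
$i<\nu$ and all large $j$. Apply \eqref{basis} to the basis consisting of the
$\delta_i+j\delta_\nu$ $(i<\nu)$ and $\delta_1+(j+1)\delta_\nu$. We get a point of
$\Sigma(V^*)$ with positive first coordinate, contrary to
$\Sigma(V^*)=-\Sigma(V)$.

The quotient of a row of $V^*$ by the image of $h_1-1$ is the direct limit of
its components along $h_1$. So it is nonzero for some row $V^*[-\beta]$. Its dual
is the kernel of $h_1+1$ on $\Vb_\beta$, which is finite dimensional and
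$H$-stable. This kernel contains an $H$-eigenvector $\xi$, with eigenvalues
$\chi_k$ and $\chi_1\ne0$. For $\gamma\ne0$, \eqref{hk} gives
\[
h_{\pm1}E_{ij}t^\gamma f\cdot\xi
=E_{ij}t^\gamma\big(\chi_{\pm1}+(q_\gamma^{\pm1}-1)y^{\pm1}\big)f\cdot\xi .
\]
So the kernel of $f\mapsto E_{ij}t^\gamma f\cdot\xi$ is an ideal, and $Z$ acts on the
image by multiplying $f$ by
$(\chi_1+(q_\gamma-1)y)(\chi_{-1}+(q_\gamma^{-1}-1)y^{-1})$. This Laurent polynomial
is not constant, since $\chi_1\ne0$. By (2), a nonzero polynomial in it lies in
the kernel. Hence $\xi$ is tame.
\end{proof}

In the rest of this section $\nu=2$ and $q=q_{\delta_1}$, so $yt=qty$. By a
\emph{root} we mean a nonzero $\beta\in\Qb$ with $\g_\beta\ne0$. For an ideal $I$ of
$D$, let $\g_\beta(I)$ be the span of the $E_{ij}t^nf$ of degree $\beta$ with
$f\in I$. A rational linear form on $\Qb$ with $\lambda(\delta_1)=1$ can be written as
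\[
\lambda(\varepsilon_i-\varepsilon_j+n\delta_1)=\lambda_i-\lambda_j+n .
\]
Call it \emph{standard} if $1>\lambda_1\ge\dots\ge\lambda_N\ge0$. Any such form can be
made standard by an automorphism \eqref{mono}. The sign of a standard $\lambda$
gives a decomposition $\g=\n_-\oplus\lv\oplus\n_+$. Here $\lv$ consists of the
center and the block diagonal matrices over $D$ in $R'$, with blocks of sizes
$N_1,\dots,N_r$. Let $1_\ell$ be the identity of the $\ell$-th block. For an
irreducible graded $\lv$-module $M$, let $L(M)$ be the unique irreducible graded
quotient of $U(\g)\otimes_{U(\lv+\n_+)}M$, where $\n_+M=0$. Every vector of $L(M)$
killed by $\n_+$ lies in $M$.

We use the following theorem. The finite dimensional $\mathfrak{sl}_n$-modules
and the other bounded ones that occur in it are classified in \cite{Mat}.

\begin{theorem}[Britten--Lau--Lemire \cite{BLL}]\label{bll}
The irreducible weight modules of $\mathfrak{sl}_n\otimes D$ with bounded
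multiplicities are exactly the evaluation modules $W_1\otimes\dots\otimes W_k$ of
the following form. The $W_i$ are irreducible weight $\mathfrak{sl}_n$-modules
with bounded multiplicities, at most one of them is infinite dimensional, and
$y$ is evaluated on them at distinct points of $\C^*$.
\end{theorem}

An irreducible weight module with finite multiplicities over a direct sum is an
outer tensor product. So, by Theorem \ref{bll} and Schur's lemma, the
irreducible $\Qb$-graded $\lv$-modules with bounded multiplicities and $c_2=0$
are those satisfying (a) and (b) below. A function $\psi:\Z\to\C$ is
\emph{exp-polynomial} if it is a linear combination of functions $k^ja^k$ with
$j\geq0$, $a\in\C^*$. Equivalently, the linear form $y^k\mapsto\psi(k)$ vanishes on
a nonzero ideal of $D$.

\begin{definition}
An $\lv$-module $M$ is \emph{of exp-polynomial type} if:
\begin{itemize}
\item[(a)] $M=M_1\otimes\dots\otimes M_r$, where $M_\ell$ is an evaluation module of
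$\mathfrak{sl}_{N_\ell}\otimes D$ as in Theorem \ref{bll} (and $M_\ell=\C$ if
$N_\ell=1$);
\item[(b)] $c_2$ acts as $0$, $c_1$ as a scalar $c$, and $1_\ell y^k$ as a scalar
$N_\ell\psi_\ell(k)$;
\item[(c)] the functions $\psi_\ell-\psi_1$ and
$k\mapsto(q^{-k}-1)\psi_1(k)+\delta_{k,0}c$ are exp-polynomial.
\end{itemize}
\end{definition}

\begin{theorem}\label{crit}
Let $M$ satisfy {\rm(a)} and {\rm(b)}. The following are equivalent:
{\rm(i)} condition {\rm(c)} holds; {\rm(ii)} $L(M)$ is quasifinite for $\Qb$;
{\rm(iii)} some nonzero vector of $M$ is tame in $L(M)$. If they hold and
$\dim M<\infty$, each $\lambda$-homogeneous subspace of $L(M)$ is finite
dimensional.
\end{theorem}

\begin{proof}
Lemma \ref{tame}(2) gives (ii)$\Rightarrow$(iii). Let $i,j$ lie in the blocks
$\ell,\ell'$, let $(i,n)\ne(j,0)$, and put
\[
K(G)=[E_{ij}t^nG,E_{ji}t^{-n}]=E_{ii}G(q^{-n}y)-E_{jj}G(y)+nG_0c_1 .
\]
By (a), the traceless parts of the blocks of $K(G)$ kill $M$ for $G$ in some
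nonzero ideal. The rest of $K(G)$ acts through the linear form
\begin{equation}\label{form}
y^k\longmapsto q^{-nk}\psi_\ell(k)-\psi_{\ell'}(k)+n\delta_{k,0}c .
\end{equation}
If $v\in M$ is tame, then $E_{ij}t^nG$ kills $v$ and $E_{ji}t^{-n}v$ for $G$ in a
nonzero ideal. So \eqref{form} is exp-polynomial. The cases $n=0$ and
$(n,i,j)=(1,1,1)$ give (iii)$\Rightarrow$(i).

Assume (c). Multiply its last function by $q^{-pk}$ and sum over consecutive
$p$. This shows that every function \eqref{form} is exp-polynomial, so
$K(G)M=0$ for $G$ in a nonzero ideal.

We claim that for each root $\beta$ with $\lambda(\beta)<0$ there is $I\ne0$ with
$\g_\beta(I)M=0$. We use induction on $-\lambda(\beta)$. It suffices to show that
$[\g_{\beta'},\g_\beta(I)]M=0$ for all roots $\beta'$ with $\lambda(\beta')>0$, since then
$\n_+$ kills $\g_\beta(I)M$. This is automatic if $\lambda(\beta+\beta')>0$, which
leaves finitely many $\beta'$. For each of them it holds for a suitable $I\ne0$:
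by induction if $\lambda(\beta+\beta')<0$, by (a) if $\beta+\beta'$ is a root of $\lv$,
and by \eqref{opp} and the preceding paragraph if $\beta+\beta'=0$. The claim
follows, and so $M$ is uniformly tame.

Let $L_j$ be the part of $L(M)$ of $\lambda$-degree $j$, with $L_0=M$. For $j<0$
the space $L_j$ is the finite sum of the $\g_\beta L_{j-\lambda(\beta)}$ with
$j\leq\lambda(\beta)<0$. By induction and Lemma \ref{tame}(1), every $L_j$ is
uniformly tame. So each $\g_\beta$ in this sum acts through a finite dimensional
quotient. Induction now gives (ii) and the last assertion.
\end{proof}

\sect{Classification of the generalized highest weight modules}

In this section $\nu=2$, and $V$ is a normalized module in case (II), graded by
$Q$ or by $\Qb$. Let $\mathcal S\subset\Qb$ be its support with respect to $\Qb$.
For each $\alpha\in Q_0$ we have $\alpha+n\delta_1\notin\mathcal S$ for large $n$. A
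root $\varepsilon_i-\varepsilon_j+n\delta_1$ is \emph{real} if $i\ne j$, and the other
roots are \emph{imaginary}. Let $\Xi$ be the set of real roots $\beta$ for which
$\g_\beta$ kills no nonzero vector of $V$.

\begin{lemma}\label{parab}
After a twist \eqref{mono}, there is a standard $\lambda$ such that $V\cong L(T)$
for an irreducible graded $\lv$-module $T$, and such that every root of $\lv$
has a positive multiple that is a sum of roots of $\lv$ lying in $\Xi$.
\end{lemma}

\begin{proof}
For real $\beta$ the space $\g_\beta$ is abelian and
$(\operatorname{ad}\g_\beta)^3\g=0$. Hence, for the usual filtration of $U(\g)$,
\begin{equation}\label{nil}
\g_\beta^{\,p}v=0\quad\Longrightarrow\quad\g_\beta^{\,p+2k}U_k(\g)v=0 .
\end{equation}
By irreducibility, if $\beta\notin\Xi$ then every vector is killed by a power of
$\g_\beta$. On the other hand $\mathcal S+\Xi\subset\mathcal S$.

Let $\mathcal C\subset\Qb\otimes\R$ be the convex cone generated by $\Xi$ and
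$-\delta_1$. For each $\alpha$, the $n$ with $\alpha+n\delta_1\in\Xi$ are bounded above.
So $\mathcal C$ is generated by finitely many of these lattice vectors. If
$\delta_1\in\mathcal C$, then a positive multiple of $\delta_1$ is a sum of elements
of $\Xi$, which contradicts $\mathcal S+\Xi\subset\mathcal S$. Thus some linear form
is nonpositive on $\mathcal C$ and positive on $\delta_1$.

The cone of forms that are nonpositive on $\mathcal C$ is rational polyhedral
and spans the annihilator of $\mathcal C\cap-\mathcal C$. The root hyperplanes
are locally finite in the region $\lambda(\delta_1)>0$. So we can choose a rational
$\lambda$ in this cone, with $\lambda(\delta_1)=1$, that vanishes only on those roots
which lie in $\mathcal C\cap-\mathcal C$. Twist so that $\lambda$ is standard. A root
of $\lv$ is a nonnegative rational combination of generators of $\mathcal C$,
and only generators in $\ker\lambda$ can occur. This proves the last assertion.

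Let $v\ne0$ be homogeneous. All but finitely many of the root spaces in $\n_+$
kill $v$. Order a PBW basis of $U(\n_+)$ with these spaces on the right, the
remaining imaginary root spaces in the middle, and the remaining real ones on
the left. Long products of imaginary root vectors of $\n_+$ kill $v$, by the
condition on $\mathcal S$. The real roots of $\n_+$ are not in $\Xi$. Applying
\eqref{nil} to them from right to left, we see that only monomials of bounded
length act nontrivially on $v$. So $\lambda$ is bounded above on $U(\n_+)v$, and
$\n_+$ kills a nonzero vector. By the PBW theorem, the part $T$ of $V$ of highest
$\lambda$-degree is an irreducible graded $\lv$-module, and $V\cong L(T)$.
\end{proof}

\begin{theorem}\label{ghw}
After a twist \eqref{mono}, there is an $\lv$-module $M$ of exp-polynomial type
such that $V\cong L(M)$ if $V$ is $\Qb$-graded, and $V\cong L(M)^\sharp$ if $V$ is
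$Q$-graded.
\end{theorem}

\begin{proof}
Take $\lambda$ and $T$ from Lemma \ref{parab}. If $V$ is $\Qb$-graded, put $M=T$ and
$\Vb=V$.

If $V$ is $Q$-graded, we construct $M$ inside $\Vb$. By Lemma \ref{compl}(3),
$\Vb$ has a nonzero tame graded submodule. A homogeneous vector $\eta\neq0$ of
highest $\lambda$-degree in it is killed by $\n_+$, so it lies in the completion
$\overline T$ of $T$. Choose $f=\sum_{j=0}^pf_jy^j$ with $f_0f_p\ne0$ such that
$M_Nt^{-1}fD$ kills $\eta$. This subspace of $\g$ is stable under
$\operatorname{ad}\lv$, so it kills $U(\lv)\eta$. Hence every homogeneous
$\eta'\in U(\lv)\eta$ satisfies
\[
\sum_{j=0}^pf_j\,(t^{-1}y^j)\,\eta'_{k-j}=0\qquad(k\in\Z).
\]
Since $t^{-1}$ and $t^{-1}y^p$ are injective on $V$, any $p$ consecutive
components determine $\eta'$. Thus $U(\lv)\eta$ is quasifinite. The components of
any nonzero graded $\lv$-submodule of it span $T$, so every such submodule is
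nonzero in the degree of $\eta$. Choose one with the smallest dimension in this
degree, and generated in this degree. It is an irreducible $\lv$-module $M$.

In both cases $M$ is irreducible, quasifinite and consists of tame vectors.
Also $U(\g)M\cong L(M)$, because every vector of $\Vb$ killed by $\n_+$ has
highest $\lambda$-degree. By Lemma \ref{tame}(1), an ideal
$\bigoplus_\ell\mathfrak{sl}_{N_\ell}\otimes I$ of $\lv$ with $I\ne0$ kills a nonzero
vector of $M$, and hence kills $M$.

Let $\beta\in\Xi$ be a root of $\lv$. Then $\g_\beta$ acts on $M$ through a finite
dimensional abelian quotient and kills no nonzero vector. So some
$x\in\g_\beta$ is not locally nilpotent on $M$. As $\operatorname{ad}x$ is nilpotent
and $M$ is irreducible, $x$ is injective. Hence
$\dim M_\mu\le\dim M_{\mu+\beta}$ for all $\mu$. By Lemma \ref{parab}, the monoid
generated by these $\beta$ is a subgroup of finite index in the root lattice of
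$\lv$. So the multiplicities of $M$ are periodic, and hence bounded. Therefore
$M$ satisfies (a) and (b), and it satisfies (c) by Theorem \ref{crit}.

Finally, if $V$ is $Q$-graded, then $w\otimes s^k\mapsto w_k$ is a nonzero graded
homomorphism $\widehat{L(M)}\to V$. So $V\cong L(M)^\sharp$ by Lemma \ref{loop}.
\end{proof}

\sect{Classification of the uniformly bounded modules}

We return to arbitrary $\nu\geq2$. Fix representatives $a$ for the cosets of
$\{q_\gamma\mid\gamma\in\Lambda'\}$ in $\C^*$. A \emph{site} is a triple
$x=(a,i,\gamma)$ with $1\le i\le N$ and $\gamma\in\Lambda'$. Its \emph{class} is $a$
and its \emph{position} is $p_x=aq_\gamma$.

Let $W$ be a tame module. For distinct sites $x=(a,i,\gamma)$ and
$x'=(a,j,\gamma')$ of the same class, and for $f\in\C[[z]]$, define
\[
E_{xx'}(f)w=\big(E_{ij}t^\gamma\tilde f(y)t^{-\gamma'}\big)w .
\]
Here $\tilde f\in D$ agrees with $f(y-a)$ to high order at $a$, and vanishes to
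high order on a large finite subset of $\C^*\setminus\{a\}$. By Lemma
\ref{tame}(1), the result is independent of $\tilde f$ once the order and the
subset are large enough. We write $E_{xx'}=E_{xx'}(1)$. On $F_a$ the operator
$E_{xx'}(f)$ is $f(0)$ times a matrix unit in the basis
$e_x=e_i\otimes t^\gamma$, and the operators of the other classes are zero.

\begin{lemma}\label{sites}
\begin{itemize}
\item[$(1)$] For each $w$, only finitely many $E_{xx'}(z^k)$ of a given degree do
not kill $w$, and $E_{xx'}(f)w$ depends only on a finite jet of $f$. The action
of $\g$ is determined by the $E_{xx'}(f)$. The submodules are the subspaces
stable under them, and the invariant vectors are those killed by them.
\item[$(2)$] Unless $(u,u')=(x',x)$, we have
$[E_{xx'}(f),E_{uu'}(g)]=\delta_{x',u}E_{xu'}(fg)-\delta_{u',x}E_{ux'}(fg)$. The
bracket $[E_{xx'}(f),E_{x'x}(g)]$ depends only on $x,x'$ and $fg$.
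\item[$(3)$] With $x,x'$ as above,
$[h_k,E_{xx'}(f)]=(q_\gamma^k-q_{\gamma'}^k)E_{xx'}((a+z)^kf)$.
\end{itemize}
\end{lemma}

\begin{proof}
The finiteness in (1) is tameness. By the Chinese remainder theorem, each
$E_{ij}t^\gamma g$ with $\gamma\neq0$ acts on $w$ as a finite sum of operators
$E_{xx'}(f)$, where the series $f$ do not depend on $W$. These elements generate
$\g$, which proves (1). Part (3) is \eqref{hk}.

For (2), choose $\tilde f,\tilde g$ valid for all the finitely many vectors that
occur when the bracket is applied to $w$. The product
$t^\gamma\tilde ft^{-\gamma'}\cdot t^{\mu}\tilde gt^{-\mu'}$ equals
$t^\gamma\tilde f\tilde gt^{-\mu'}$ if $\gamma'=\mu$. If $\gamma'\neq\mu$, or if the
classes differ, its coefficient in $D$ vanishes to high order at all relevant
points. This proves (2) when the bracket has nonzero $\Qb$-degree. In degree
zero the bracket vanishes or, by \eqref{opp}, has the form
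$[E_{ij}t^{\gamma-\gamma'}G,E_{ji}t^{\gamma'-\gamma}]$. This kills $w$ for all $G$ in a
nonzero ideal, so only finitely many jets of $G$ matter. These jets vanish
unless $(u,u')=(x',x)$, and in that case they are determined by $fg$.
\end{proof}

For representatives $a\ne b$ put $F_{a,b}=F_a\otimes F_b^*$. Let $F_{a,a}$ be the
kernel of the pairing $F_a\otimes F_a^*\to\C$. These modules are irreducible by
Lemma \ref{sites}(1), and their $\Qb$-components are not all finite dimensional.

\begin{proposition}\label{words}
Let $W$ be a tame $\Qb$-graded module with no nonzero invariant vector, and
suppose that it contains a homogeneous $H$-eigenvector $w\neq0$. Suppose that for
each $\alpha\in Q_0$ the number of eigenvalues of $h_1h_{-1}$ on
$W_{\alpha+\gamma}$ is bounded independently of $\gamma\in\Lambda'$. Then $W$ has a
graded submodule isomorphic to $F_a$, $F_a^*$ or $F_{a,b}$.
\end{proposition}

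\begin{proof}
Call a site $(a,i,\gamma)$ \emph{far} if $\gamma_1\ge n_0$. Choose $n_0$ so that $w$ is
killed by all $E_{uu'}(f)$ with $u,u'$ far and of $\Lambda'$-degree $\pm\delta_j$.
Taking brackets along paths of far sites, we see that $E_{uu'}(f)w=0$ for all
far $u\neq u'$ of the same class.

A \emph{word} of length $r\geq0$ is a product $P=P_r\cdots P_1$ in which each
letter $P_j$ is either $E_{u_jx_j}(z^{k_j})$, of sign $\epsilon_j=1$, or
$E_{x_ju_j}(z^{k_j})$, of sign $\epsilon_j=-1$. We require the $u_j$ to be far,
distinct from each other, and distinct from all the $x_i$. A site is
\emph{fresh} for $P$ if it is far and does not occur in $P$.

\emph{Step 1: moving a letter.} Let $u'$ be fresh and in the class of $u_j$. Let
$P^{(k)}$ be obtained from $P$ by replacing $u_j$ by $u'$ and $k_j$ by $k_j+k$. The
operators $E_{u'u_j}(f)$ and $E_{u_ju'}(f)$ kill $w$ and commute with the other
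letters. By Lemma \ref{sites}(2),
\begin{equation}\label{move}
\begin{aligned}
E_{u'u_j}(z^k)Pw&=P^{(k)}w,& E_{u_ju'}(f)Pw&=0&&\text{if }\epsilon_j=1,\\
E_{u_ju'}(z^k)Pw&=-P^{(k)}w,& E_{u'u_j}(f)Pw&=0&&\text{if }\epsilon_j=-1.
\end{aligned}
\end{equation}
So $Pw\ne0$ if and only if $P^{(0)}w\ne0$.

Call $P$ \emph{saturated} if $Pw\ne0$ but every increase of the exponents $k_j$
gives zero. By Lemma \ref{sites}(1), any word with $Pw\neq0$ becomes saturated
after increasing its exponents. Moving a letter preserves saturation. If $P$ is
saturated and $h_kw=\chi_kw$, then Lemma \ref{sites}(3) gives
\begin{equation}\label{eig}
h_kPw=\Big(\chi_k+\sum_j\epsilon_j\big(p_{u_j}^k-p_{x_j}^k\big)\Big)Pw .
\end{equation}

\emph{Step 2: if $Pw\ne0$, no two letters have the same sign.} Suppose that a
saturated $P$ has two letters of sign $\epsilon$, whose far sites have positions
$p$ and $p'$. Move these sites by $j\delta_1$ and $(l-j)\delta_1$, where $0\le j\le l$.
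For all $j$, apart from a number bounded independently of $l$, we get a
saturated word. The resulting vectors lie in one component $W_{\alpha+\gamma}$,
with $\alpha$ independent of $l$. Put $q=q_{\delta_1}$ and $\zeta=q^j$. By \eqref{eig},
they are eigenvectors of $h_1h_{-1}$ with eigenvalues
\[
\big(\kappa+\epsilon p\zeta+\epsilon p'q^l\zeta^{-1}\big)
\big(\kappa'+\epsilon p^{-1}\zeta^{-1}+\epsilon p'^{-1}q^{-l}\zeta\big),
\]
where $\kappa,\kappa'$ do not depend on $j$. This is a nonconstant Laurent
polynomial in $\zeta$ with exponents between $-2$ and $2$, so it takes each value
at most four times. Letting $l\to\infty$ contradicts the hypothesis.

\emph{Step 3: a longest word.} By Step 2 there is a saturated word $P$ of
maximal length $r\le2$. Put $w'=Pw$. Let $u^+$ and $u^-$ be the sites $u_j$ of the
letters of sign $1$ and $-1$. Statements about a site that does not exist are
to be omitted.

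Let $x,x'\notin\{u^+,u^-\}$ be distinct sites of one class, and let $u\neq x,x'$ be
fresh and in that class. By maximality, $E_{xu}$ and $E_{ux'}(f)$ kill $w'$. Hence
\begin{equation}\label{k1}
E_{xx'}(f)w'=0 .
\end{equation}
Since $w$ is not invariant, $r\ge1$. Next, factor through a fresh site and use
\eqref{move}, \eqref{k1} and saturation. For $x\notin\{u^+,u^-\}$ in the
appropriate class we obtain
\begin{equation}\label{k2}
E_{u^+x}(f)w'=E_{xu^-}(f)w'=0,\qquad E_{xu^+}(zf)w'=E_{u^-x}(zf)w'=0 .
\end{equation}

Suppose that $u^+$ and $u^-$ have the same class. Then \eqref{k2} gives
$E_{u^+u^-}(f)w'=0$. Put $w''=E_{u^-u^+}(zf)w'$. For a fresh $u'$ in that class,
\[
E_{u^-u^+}(zf)=[E_{u^-u'}(zf),E_{u'u^+}]=[E_{u^-u'},E_{u'u^+}(zf)].
\]
By \eqref{move} and \eqref{k2}, it follows that $w''$ is unchanged when either
$u^+$ or $u^-$ is moved to $u'$, both in $P$ and in $E_{u^-u^+}$. By \eqref{k1},
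$w''$ is killed by all $E_{xx'}(g)$ with $x,x'\notin\{u^+,u^-\}$. Since $u^\pm$ can be
moved away from any given $x,x'$, the vector $w''$ is invariant. So $w''=0$.

\emph{Step 4: the submodule $W'=U(\g)w'$.} We have shown that every $E_{xx'}(zf)$
kills $w'$, and that for each pair $x,x'$ one of $E_{xx'},E_{x'x}$ kills $w'$. So
$w'$ is also killed by
\[
[E_{xx'}(zf),E_{x'x}]=[E_{xx'},E_{x'x}(zf)] .
\]
These brackets and the $E_{xx'}(zf)$ span a space stable under bracketing with
every $E_{uu'}(g)$. This follows from Lemma \ref{sites}(2) and the Jacobi
identity, after factoring $E_{uu'}(g)$ through a third site when
$\{u,u'\}=\{x,x'\}$. Hence they all kill $W'$, and $E_{xx'}(f)=f(0)E_{xx'}$ on $W'$.

By Lemma \ref{sites}(2) and Serre's theorem, the $E_{xx'}$ now define an action on
$W'$ of the direct sum, over all classes, of the finitary special linear Lie
algebras on the sites of a class. Take any sufficiently large finite set of
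sites. Order each class in it with $u^+$ first and $u^-$ last, and with distinct
fresh sites $u'$ next to $u^+$ and $u''$ next to $u^-$. By \eqref{move}--\eqref{k2},
$w'$ is a highest weight vector of weight $\varepsilon_{u^+}-\varepsilon_{u^-}$. It is
killed by $E_{u'u^+}^2$, by $E_{u^-u''}^2$ and by the other negative simple root
vectors. So it generates the finite dimensional irreducible module of this
highest weight.

Passing to the union, $W'$ is the natural module of one summand, its restricted
dual, the tensor product of such modules for two different summands, or the
adjoint module of one summand. By Lemma \ref{sites}(1), $W'$ is $F_a$, $F_a^*$ or
$F_{a,b}$ as a $\g$-module.
\end{proof}

\begin{theorem}\label{bdd}
Let $V$ be a nontrivial irreducible quasifinite module in case {\rm(I)}. If $V$
is $\Qb$-graded, then $V\cong F_a$ or $F_a^*$. If $V$ is $Q$-graded, then $V\cong F$,
$F^*$ or $B_\sigma$.
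\end{theorem}

\begin{proof}
In the $\Qb$-graded case, Proposition \ref{words} applies to $V$ itself by Lemma
\ref{tame}(2). The module $F_{a,b}$ is excluded because it is not quasifinite.

Let $V$ be $Q$-graded. Apply Lemma \ref{compl} to $V^*$. In case (I) the bound
$d_{\alpha+\gamma}$ can be taken independent of $\gamma$. So Proposition \ref{words}
gives a submodule $W\cong F_a$, $F_a^*$ or $F_{a,b}$ of
$\overline{V^*}=\bigoplus_\beta V[\beta]^*$. Dually, there is a nonzero
$\Qb$-homogeneous homomorphism $\Phi:V\to\bigoplus_\beta(W_\beta)^*$. In particular all
$c_i$ act on $V$ as zero. If $W=F_a^*$, then $v\mapsto\Phi(v)\otimes s^k$, for $v$ of
$\delta_\nu$-degree $k$, is an isomorphism $V\to\widehat{F_a}\cong F$. In the same way
$W=F_a$ gives $V\cong F^*$.

Let $W=F_{a,b}$. The target of $\Phi$ is $\mathcal M/\mathcal Z$. Here $\mathcal M$ is
the $R$-bimodule spanned by the homogeneous linear maps $F_a\to F_b$, and
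$\mathcal Z=\C\,\mathrm{id}$ if $a=b$, while $\mathcal Z=0$ otherwise. The
homomorphisms $V\to\mathcal M/\mathcal Z$ of the same degree as $\Phi$ correspond to
homomorphisms $W\to\overline{V^*}$. Each of these is determined by the image of a
generator $e_x\otimes e_{x'}^*$ with $p_x\ne p_{x'}$, on which $h_1$ has a nonzero
eigenvalue. So they form a finite dimensional space, by Lemma \ref{compl}(2).

For $m\in\Lambda$ put $\Theta_m(u)=t^{-m}ut^m$ on $\mathcal M$, and let $\theta_m$ act on
$V_{\alpha,n}$ as $q(n,m)$. Both operators preserve $\Qb$-degrees and carry the
action of $x$ to that of $t^{-m}xt^m$. So the commuting operators
$\Phi\mapsto\Theta_m\Phi\theta_m^{-1}$ act on our finite dimensional space. Replace
$\Phi$ by a common eigenvector, with eigenvalues $\kappa(m)$. Then $\Theta_m$ acts on
$\Phi(V_{\alpha,n})$ as $\kappa(m)q(n,m)$. These characters of $\Lambda$ are distinct for
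distinct $n$. So $\ker\Phi$ is $Q$-graded, and hence zero.

Since $V$ is nontrivial, it is nonzero in more than one $\Lambda'$-degree. Choose
a $Q$-homogeneous $v\neq0$ such that $\Phi(v)$ has nonzero $\Lambda'$-degree. Then
$\Phi(v)$ has a unique homogeneous lift $u\in\mathcal M$, and $ut^m=\sigma(m)t^mu$
for some character $\sigma$. The entries of the $N\times N$ matrix $u$ are maps
$A/A(y-a)\to A/A(y-b)$ of one degree that satisfy the same equations. Such a
map is determined by the image of $1$, which lies in a fixed line. So $u=Xu_0$,
where $X\in M_N$, the map $u_0$ is bijective, and $u_0r=\sigma(r)u_0$ for $r\in R$.

Since $R$ is a simple algebra, $r\mapsto ru_0$ is an embedding
$R_\sigma\to\mathcal M$ of $\g$-modules. The preimage of $\mathcal Z$ is stable under
the $\Theta_m$ and under $\h$, so it is a graded submodule. Thus $V=U(\g)v$ is a
nontrivial irreducible graded subquotient of $R_\sigma$. By Lemma \ref{adj},
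$V\cong B_\sigma$.
\end{proof}

\sect{The main theorem and the $\Z$- and $\Z^2$-graded modules}

\begin{theorem}[Main Theorem]\label{main}
Let $N\ge1$, let $\nu\ge2$, and let the quantum torus satisfy {\rm(G)}. Up to a
shift of grading, the irreducible quasifinite $Q$-graded $\g$-modules are exactly
the following:
\begin{itemize}
\item[$(1)$] the trivial module;
\item[$(2)$] the natural module $F$ and its dual $F^*$;
\item[$(3)$] the modules $B_\sigma$, where $\sigma\in\operatorname{Hom}(\Lambda,\C^*)$;
\item[$(4)$] only when $\nu=2$, the twists of the modules $L(M)^\sharp$, where $M$ is
a nontrivial module of exp-polynomial type over a standard $\lv$.
\end{itemize}
Equivalently, these modules, with arbitrary shifts of the $d_i$, are all the
irreducible weight $\widetilde\g$-modules with finite dimensional weight spaces.

The irreducible quasifinite $\Qb$-graded modules are the trivial module, the
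modules $F_a$ and $F_a^*$, and, only when $\nu=2$, the twists of the same $L(M)$ by
$\pm1\in SL_2(\Z)$ and by the automorphisms \eqref{mono}.
\end{theorem}

\begin{proof}
The listed modules are irreducible and quasifinite by Lemmas \ref{adj} and
\ref{loop} and Theorem \ref{crit}. The lists are complete by Proposition
\ref{dich} and Theorems \ref{ghw} and \ref{bdd}.
\end{proof}

In particular, for $\nu\ge3$ every such module has zero central charges and
bounded multiplicities. In the rest of the paper $\nu=2$, so $q$ is any nonzero
complex number that is not a root of unity.

Consider a $\Z$-grading of $\g$ given by a surjection $\lambda:Q\to\Z$ with
$\lambda(\Lambda)\ne0$. Using $SL_2(\Z)$ and \eqref{mono}, we may assume that
$\lambda(\delta_2)=0<\lambda(\delta_1)$ and that $\lambda/\lambda(\delta_1)$ is standard. Then
$\lv$ is the subalgebra of degree zero.

\begin{corollary}\label{Z}
The irreducible quasifinite $\Z$-graded $\g$-modules are the trivial module, the
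modules $F_a$ and $F_a^*$, the highest weight modules $L(M)$ with $M$ finite
dimensional and of exp-polynomial type, and the lowest weight modules $L(M)^*$.
\end{corollary}

\begin{proof}
The $\h$-weight and the $\lambda$-degree together determine the $\Qb$-degree. So an
irreducible quasifinite $\Z$-graded module $V$ is also an irreducible quasifinite
$\Qb$-graded module, with the same graded submodules. Let $V$ be nontrivial. In
case (I) apply Theorem \ref{bdd}. In case (II), after passing to $V^*$ if
necessary, $\Sigma=\{m_1>0\}$. By Proposition \ref{dich} with $\Gamma=\Z$, the degrees
of $V$ are bounded above. So $V\cong L(M)$ for a finite dimensional irreducible
$\lv$-module $M$. Theorem \ref{crit} shows that $M$ is of exp-polynomial type, and
it also gives the converse.
\end{proof}

Now consider a $\Z^2$-grading given by a surjection $Q\to\Z^2$ that is injective
on $\Lambda$.

\begin{corollary}\label{Z2}
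The irreducible quasifinite $\Z^2$-graded $\g$-modules are the trivial module,
$F$, $F^*$, the $B_\sigma$, and the modules $W^\sharp$. Here $W$ is a nontrivial
highest weight module of Corollary \ref{Z} for a $\Z$-grading obtained from a
surjection $\Z^2\to\Z$, and $W^\sharp$ is formed in the coordinates used there.
\end{corollary}

\begin{proof}
The $\h$-weight and the $\Z^2$-degree determine the $Q$-degree. So Theorem
\ref{main} applies to such a module $V$, and the listed modules are irreducible
and quasifinite for $\Z^2$. It remains to consider a normalized $V$ in case (II).
By Theorem \ref{ghw}, $V\cong W^\sharp$ for an irreducible quasifinite
$\Qb$-graded $W$ with the same $\Qb$-support as $V$.

Let $\lambda:\Z^2\to\Z$ be the surjection with $\lambda(\delta_2)=0<\lambda(\delta_1)$. Fix
$j$. For a suitable $k$, the injective operator $t^{(-1,k)}$ maps any given
$\Z^2$-component of $\lambda$-degree $j$ into one of finitely many fixed
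components. It preserves $\h$-weights, so only finitely many $\h$-weights occur
in $\lambda$-degree $j$. Hence $W$ is quasifinite for $\lambda$. It is a highest
weight module by Corollary \ref{Z}, since $\Sigma(W)=\{m_1>0\}$.
\end{proof}

\begin{remark}
By \cite[Proposition 2.1]{LS}, the Lie algebra studied in \cite{LS} is $\g$ with
$N=\nu=2$ and parameter $q^2$. Its $\Z^2$-grading is given by
\[
\varepsilon_1-\varepsilon_2\mapsto(1,0),\qquad\delta_1\mapsto(2,0),\qquad
\delta_2\mapsto(0,1),
\]
and the $\Z$-gradings of \cite{LS} come from the surjections $\Z^2\to\Z$.
Corollary \ref{Z} therefore removes the hypothesis on the center from
\cite[Theorem 4.4]{LS}. Together with \cite[Theorem 4.5]{LS}, it shows that the
nontrivial uniformly bounded modules left open in \cite[Theorem 4.3]{LS} are
exactly $F_a$ and $F_a^*$. In the notation of that paper, their components have
dimension $1$ if $m_{21}$ is even and $2$ if $m_{21}$ is odd. Corollary \ref{Z2}
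shows that loop modules of the kind considered in \cite[\S5]{LS}, together with
$F$, $F^*$ and the $B_\sigma$, exhaust the nontrivial irreducible $\Z^2$-graded
quasifinite modules. For $N=1$ the two corollaries give the corresponding
classifications for the $q$-analog Virasoro-like algebra.
\end{remark}

\end{document}
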